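# Convex free invertibility sets via first-order eigenvalue perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Klep, McCullough and Volčič characterized the noncommutative matrix polynomials whose free invertibility set is convex. We give a short proof that uses only linear algebra and elementary convexity. It rests on one lemma: an irreducible matrix pencil with a convex, unitarily invariant, positive eigenvalue branch is similar to a hermitian pencil. The Helton–McCullough theorem on linear matrix inequality representations, an input to the original proof, is obtained as part of the conclusion. We also reprove the degree-two theorem for hermitian atoms, and we correct a point about closures in the original statements.

## 1. Introduction

### Setting

Let $x=(x_1,\dots,x_g)$ be freely noncommuting hermitian variables, and let $H_n$ be the real space of $g$-tuples of hermitian $n\times n$ matrices. The paper [HKMV] uses pairs of variables $z,z^*$. Writing each $z$ as $x'+ix''$ is an invertible linear substitution that preserves every notion below, so that setting is included.

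For $f\in M_\delta(\mathbb C\langle x\rangle)$ with $f(0)=I$, let $\Omega_f(n)$ be the connected component of $0$ in $\{X\in H_n:\det f(X)\ne0\}$. Let $K_f(n)$ be its closure. We write $\Omega_f$ and $K_f$ for these sequences of sets and compare them level by level.

A *monic pencil* is $L=I-\sum_j A_jx_j$, evaluated as $L(X)=I-\sum_jA_j\otimes X_j$. It is *hermitian* if all $A_j$ are hermitian. It is *irreducible* if the $A_j$ generate the full matrix algebra. For a hermitian monic pencil $M$, the set $K_M=\{X:M(X)\succeq0\}$ is called a *free spectrahedron*. Its interior is $\Omega_M=\{X:M(X)\succ0\}$.

Take a minimal realization
$$f^{-1}=I+c^*L^{-1}\mathbf b,\qquad \mathbf b=\sum_j b_jx_j .$$
This is an identity of formal power series in which the monic pencil $L$ has the least possible size. After a change of basis, $L$ is block upper triangular, and each diagonal block $L^i$ is irreducible or an identity matrix.

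Let $\widehat L$ be the direct sum of the irreducible blocks that are similar to hermitian pencils. Let $\check L$ be the direct sum of the other blocks. If $\widehat L$ is empty, then $\Omega_{\widehat L}(n)=K_{\widehat L}(n)=H_n$.

### The theorem

The main theorem of [HKMV], Theorem 1.1 there, asserts that the following are equivalent:

- **(i)** every $K_f(n)$ is convex;
- **(ii)** $K_f$ is a free spectrahedron;
- **(iii)** $K_f=K_{\widehat L}$;
- **(iv)** $\check L$ is invertible on the interior of $K_{\widehat L}$.

One point needs care: passing from $\Omega_f$ to its closure can fill in singular points of $f$. For this reason (i)⇒(ii) and (iii)⇒(iv) fail when read literally, as Section 5 shows. The following statement gives the full four-way equivalence for the open sets, and every implication among (i)–(iv) that is true for the closed sets. It does not assume that $f$ is hermitian or that $K_f$ is bounded.

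**Theorem 1.** *Let $L$ be the pencil of a minimal realization of $f^{-1}$, or any monic pencil with $\det L(X)=\det f(X)$ for all $X$.*

**(A)** *The following are equivalent:*

- **(i°)** *every $\Omega_f(n)$ is convex;*
- **(ii°)** *$\Omega_f$ is the interior of a free spectrahedron;*
- **(iii°)** *$\Omega_f=\Omega_{\widehat L}$;*
- **(iv)** *$\check L$ is invertible on the interior of $K_{\widehat L}$.*

**(B)** *We have* (iv)⇒(iii)⇔(ii)⇒(i). *Conversely,* (i) *implies* (iii) *up to zero summands:*
$$X\in K_{\widehat L}\iff X\oplus0_k\in K_f\ \text{ for some }k\ge0. \tag{1}$$

In particular, (i)–(iv) are equivalent exactly as printed whenever $\Omega_f$ is the interior of $K_f$. Also, (i)–(iii) are always equivalent if "convex" is read as "matrix convex", because matrix convex sets are convex at each level and closed under taking direct summands.

### Previous proofs

The proof in [HKMV] combines four substantial results.

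1. Convex free semialgebraic sets have linear matrix inequality representations. Helton and McCullough [HM] proved this for bounded sets by refining the Effros–Winkler separation theorem [EW]. Kriel [Kr] gave a simpler proof using Nash functions, which also covers unbounded sets.
2. The determinant of an irreducible pencil is an irreducible polynomial on matrices of large size [HKV, Theorem 3.4]. The proof there uses invariant theory.
3. For a minimal hermitian pencil, the boundary of the free spectrahedron is Zariski dense in the determinantal hypersurface at large sizes [HKV, Proposition 8.3].
4. An irreducible monic pencil is determined up to similarity by its determinantal hypersurfaces [KV, Theorem 3.11].

The survey [V] follows the same route. With Kriel's simplification, it is the simplest earlier proof I know.

### What is new

We use none of these four results, and no separation theorem or algebraic geometry. They are all replaced by Lemma 2, which constructs the required inner product from one left eigenvector and one right eigenvector. The complete proof of Theorem 1 is in Sections 2 and 3. The implication (i°)⇒(ii°) is the complex form of the Helton–McCullough theorem.

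Section 4 gives an elementary proof of the degree-two theorem [HKMV, Theorem 1.5]. We do not revisit the algorithms or the Nichtsingulärstellensatz of [HKMV].

Several ingredients have antecedents. The derivative formula in Step 2 below is classical perturbation theory [Ka]. Extremal choices of a boundary point with a kernel vector appear in [HM], and spanning properties of kernel vectors of hermitian pencils appear in [HKMV2]. Step 3 is an infinitesimal counterpart of the positivity in [EW].

## 2. The key lemma

Embed $H_n$ in $H_{n+1}$ by $X\mapsto X\oplus0$, and put $H_\infty=\bigcup_nH_n$. This embedding does not change the nonzero eigenvalues of $\sum_jA_j\otimes X_j$.

Call $O\subseteq H_\infty$ *open* if every $O\cap H_n$ is open. Call $\rho:H_\infty\to\mathbb R$ *admissible* if on every $H_n$ it is convex and satisfies $\rho(U^*XU)=\rho(X)$ for all unitary $U$. By convexity, such a function is continuous on each $H_n$ and has finite one-sided derivatives
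$$\rho'(X;Y)=\lim_{t\downarrow0}\frac{\rho(X+tY)-\rho(X)}t\ \le\ \rho(X+Y)-\rho(X). \tag{2}$$

**Lemma 2.** *Let $A_1,\dots,A_g\in M_d(\mathbb C)$ have no common invariant subspace other than $0$ and $\mathbb C^d$. Let $\rho$ be admissible. Suppose that $\rho(X)$ is a positive eigenvalue of $\sum_jA_j\otimes X_j$ for every $X$ in a nonempty open set $O\subseteq H_\infty$. Then the $A_j$ are simultaneously similar to hermitian matrices.*

**Proof.** View $\mathbb C^d\otimes\mathbb C^n$ as the $d\times n$ matrices with the trace inner product. Then $\sum_jA_j\otimes X_j$ acts by $V\mapsto\sum_jA_jVX_j^{T}$. The function $X\mapsto\rho(X^T)$ is also admissible. So, after transposing, we may assume that
$$E(X)=\Big\{V:\ \sum_jA_jVX_j=\rho(X)V\Big\}\neq0\qquad(X\in O).$$
Replacing $X$ by $X\oplus0$ only appends a zero column to the elements of $E(X)$. We pad matrices with zeros in this way without further comment.

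**Choose $X\in O$ and $V\in E(X)$ so that $\dim E(X)$ is as small as possible and, subject to that, $\operatorname{rank}V$ is as large as possible.** The choice is made over all matrix sizes. Say $X\in H_n$, and put $r=\rho(X)>0$.

For every $Y\in H_m$ with $m\ge n$, and all small $t>0$, there are matrices
$$V_t\in E(X+tY)\quad\text{with}\quad V_t\to V\ \ (t\downarrow0),\qquad\operatorname{rank}V_t\le\operatorname{rank}V. \tag{3}$$
This is the usual continuity of kernels of constant dimension. In detail, write $E(X+tY)=\ker T_t$ with $T_t\to T_0$, and let $P$ be the orthogonal projection onto $\ker T_0$. There is a constant $\kappa$ such that
$$\|Z-PZ\|\le\kappa\|T_0Z\|\le\kappa\|T_0-T_t\|\,\|Z\|\qquad(Z\in\ker T_t).$$
So $P:\ker T_t\to\ker T_0$ is injective for small $t$. It is bijective because $\dim E(X)$ is minimal. Let $V_t$ be the preimage of $V$. The estimate gives $V_t\to V$, and the choice of $V$ gives the rank bound.

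*Step 1: $V$ has rank $d$.* Fix $j$ and $h\in\mathbb C^n$. Apply (3) with $Y\in H_{n+1}$ given by
$$Y_j=\begin{pmatrix}0&h\\h^*&0\end{pmatrix},\qquad Y_k=0\quad(k\ne j).$$
Write $V_t=[\,V_t'\ \ y_t\,]$, where $y_t$ is the last column. The last column of the eigenvalue equation reads
$$tA_jV_t'h=\rho(X+tY)\,y_t .$$
Hence $\operatorname{rank}[\,V_t'\ \ A_jV_t'h\,]\le\operatorname{rank}V_t\le\operatorname{rank}V$. Letting $t\downarrow0$ gives $\operatorname{rank}[\,V\ \ A_jVh\,]\le\operatorname{rank}V$.

Thus the range of $V$ is a nonzero subspace invariant under every $A_j$, so it is $\mathbb C^d$. Fix a matrix $R$ with $VR=I_d$.

*Step 2: differentiate the eigenvalue.* Since $r$ is real, it is also an eigenvalue of the adjoint operator. Choose $W\ne0$ with $\sum_jA_j^*WX_j=rW$, and put $G_j=W^*A_jV$. For any $Y$, pair the eigenvalue equation for $V_t$ with $W$ to get
$$\big(\rho(X+tY)-r\big)\operatorname{tr}(W^*V_t)=t\sum_j\operatorname{tr}(W^*A_jV_tY_j).$$
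Dividing by $t$ and letting $t\downarrow0$ gives
$$\rho'(X;Y)\operatorname{tr}(W^*V)=\sum_j\operatorname{tr}(G_jY_j). \tag{4}$$

If $\operatorname{tr}(W^*V)=0$, then (4) forces every $G_j=0$. Then $W^*A_j=G_jR=0$, so $rW=\sum_jA_j^*WX_j=0$, a contradiction. We may therefore scale $W$ so that $\operatorname{tr}(W^*V)=1$.

The left side of (4) is now real for every hermitian tuple $Y$. Hence **every $G_j$ is hermitian**. The two eigenvalue equations also give
$$\sum_jG_jX_j=rW^*V=\sum_jX_jG_j. \tag{5}$$
In particular, $W^*V$ is hermitian.

*Step 3: $W^*V\succeq0$.* Let $\xi\in\mathbb C^n$ be a unit vector. For $0<s<1$ put
$$C=I-s\xi\xi^*,\qquad D=(I-C^2)^{1/2},\qquad U=\begin{pmatrix}C&D\\D&-C\end{pmatrix}.$$
The matrix $U$ is unitary. So by (2), the tuple $Y=U^*(X\oplus0_n)U-X\oplus0_n$ satisfies $\rho'(X;Y)\le0$. The upper left corner of $Y_j$ is $CX_jC-X_j$. By (4) and (5),
$$0\ \ge\ \sum_j\operatorname{tr}\big(G_j(CX_jC-X_j)\big)=-2rs\,\xi^*W^*V\xi+O(s^2).$$
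Hence $\xi^*W^*V\xi\ge0$.

*Step 4: the inner product.* Put $Q=R^*W^*$. Since $VR=I$,
$$Q=R^*(W^*V)R\succeq0,\qquad QA_j=R^*G_jR\ \text{ is hermitian}.$$
Also $QV=R^*W^*V=R^*V^*W=W$, so $Q\ne0$. The identity $QA_j=A_j^*Q$ shows that $\ker Q$ is invariant under every $A_j$. Hence $Q\succ0$, and the matrices
$$Q^{1/2}A_jQ^{-1/2}=Q^{-1/2}(QA_j)Q^{-1/2}$$
are hermitian. ∎

## 3. Proof of Theorem 1

### From $f$ to $L$

A minimal realization of $f^{-1}$ satisfies $\det L(X)=\det f(X)$. This is standard realization theory (compare [BGM]), and we include the short proof.

Put $N=L+\mathbf bc^*=I-\sum_jN_jx_j$. The identity $L^{-1}-N^{-1}=L^{-1}\mathbf bc^*N^{-1}$ gives $f=I-c^*N^{-1}\mathbf b$. This construction passes between realizations of a series and of its inverse without changing the size. So this realization of $f$ is minimal too.

For a word $w$, let $N^w$ be the corresponding product of the $N_j$. The ranges of the $N^vb_j$ span the whole space, since otherwise we could restrict to their span. The $c^*N^u$ have no common kernel, since otherwise we could pass to a quotient.

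If $|w|\ge\deg f$, then $-c^*N^uN^wN^vb_j$ is a coefficient of $f$ in degree greater than $\deg f$, so it vanishes for all $u,v,j$. Hence $N^w=0$. Thus $\sum_jN_j\otimes X_j$ is nilpotent and $\det N(X)=1$. Therefore
$$\det L(X)=\det\big((I-N^{-1}\mathbf bc^*)(X)\big)=\det\big((I-c^*N^{-1}\mathbf b)(X)\big)=\det f(X). \tag{6}$$

From now on we use only (6). It gives $\det f(X)=\det\widehat L(X)\det\check L(X)$, so
$$\Omega_f\subseteq\Omega_{\widehat L},\qquad K_f\subseteq K_{\widehat L}. \tag{7}$$

### The main step

Assume (i). The set $K_f(n)$ is a closed, convex, unitarily invariant neighbourhood of $0$. Its gauge
$$\rho_n(X)=\inf\{r>0:X/r\in K_f(n)\}$$
is therefore convex and unitarily invariant. Moreover $K_f(n)=\{\rho_n\le1\}$, with interior $\{\rho_n<1\}$.

If $\rho_n(X)>0$, then $X/\rho_n(X)$ lies in the closure of the open component $\Omega_f(n)$ but not in that component. So $L$ is singular there. In other words, $\rho_n(X)$ is an eigenvalue of $I-L(X)$.

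Since $\det f(X\oplus0)=\det f(X)$, the map $X\mapsto X\oplus0$ sends $K_f(n)$ into $K_f(n+1)$. So $\rho_{n+k}(X\oplus0_k)$ is nonincreasing in $k$. Its values lie in the finite set consisting of $0$ and the eigenvalues of $I-L(X)$. Hence it is eventually constant, and we call its final value $\rho(X)$.

The function $\rho$ is admissible. Every positive value $\rho(X)$ is an eigenvalue of $I-L^i(X)$ for some $i$. Choose a minimal set $J$ of indices such that $i$ can always be taken in $J$. For $i\in J$, the set
$$O_i=\big\{X:\ \rho(X)>0,\ \ \rho(X)\text{ is not an eigenvalue of }I-L^k(X)\text{ for any }k\in J\setminus\{i\}\big\}$$
is open, and it is nonempty by minimality. On this set, $\rho(X)$ is a positive eigenvalue of $I-L^i(X)$. So $L^i$ is not an identity block, and by Lemma 2 it is a summand of $\widehat L$.

Thus $\rho(X)$ is always $0$ or an eigenvalue of $I-\widehat L(X)$. Since $\widehat L$ is similar to a hermitian pencil, these eigenvalues are at most $1$ on $K_{\widehat L}$ and less than $1$ on $\Omega_{\widehat L}$. Consequently, for each $X$ and all large $k$,
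$$X\in K_{\widehat L}\ \Rightarrow\ X\oplus0_k\in K_f,\qquad\quad X\in\Omega_{\widehat L}\ \Rightarrow\ X\oplus0_k\in\operatorname{int}K_f. \tag{8}$$

### Conclusion

*Part (A).* Assume (i°). An open convex set is the interior of its closure, so (i) holds and $\operatorname{int}K_f=\Omega_f$. By (8), $\det f(X)=\det f(X\oplus0_k)\ne0$ for every $X\in\Omega_{\widehat L}$. This gives (iv).

If (iv) holds, then $f$ is invertible on each connected set $\Omega_{\widehat L}(n)$, and (7) gives (iii°). The implications (iii°)⇒(ii°)⇒(i°) are immediate.

*Part (B).* Taking closures in (iii°) gives (iv)⇒(iii). The implications (iii)⇒(ii)⇒(i) are immediate.

A free spectrahedron contains $X\oplus0_k$ if and only if it contains $X$. Applying this to $K_{\widehat L}$, we see from (7) and (8) that (i) implies (1). If (ii) holds, the same observation applies to $K_f$, and (1) becomes (iii). ∎

## 4. The degree-two theorem

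A nonconstant $f\in\mathbb C\langle x\rangle$ is an *atom* if it is not a product of two nonconstant polynomials. The following is [HKMV, Theorem 1.5], with convexity understood in either of the two senses that make Theorem 1 an equivalence. Example 2 below shows that this precision is needed.

**Theorem 3.** *Let $f$ be a hermitian atom with $f(0)=1$ and $K_f(n)\ne H_n$ for some $n$. Suppose that every $\Omega_f(n)$ is convex, or that $K_f$ is matrix convex. Then*
$$f=1-\ell-u^*u,$$
*where $\ell$ is a hermitian linear form and $u$ is a possibly empty column of linear forms. Thus $f$ is concave, has degree at most two, and is a Schur complement of*
$$L=\begin{pmatrix}1-\ell&-u^*\\-u&I\end{pmatrix}.$$
*Up to unitary equivalence, $L$ is the only hermitian monic pencil of least size with $K_L=K_f$.*

**Proof.** *A pencil for $f$.* Define linear maps $S_j$ on polynomials by $p=p(0)+\sum_j(S_jp)x_j$. Let $\mathcal V$ be the span of the $S^wf$ over nonempty words $w$. It contains $1$, and its elements have degree less than $\deg f$. Define operators on $\mathcal V$ by
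$$A_jp=S_j\big(p-p(0)f\big),$$
and put $L=I-\sum_jA_jx_j$.

Set $b_j=S_jf$ and $c^*p=p(0)$. The pencil $N=L+\mathbf bc^*$ has the jointly nilpotent coefficients $S_j|_{\mathcal V}$, and $f=1+c^*(I-\sum_jS_jx_j)^{-1}\mathbf b$ after the following choice of sign: replace $b_j$ by $-S_jf$, so that
$$N=L+\mathbf bc^*=I-\sum_jS_jx_j,\qquad f=1-c^*N^{-1}\mathbf b,\qquad b_j=-S_jf .$$
With these displayed definitions, the computation (6) gives $\det L(X)=\det f(X)$.

*The pencil is irreducible.* This known fact (compare [Co, Theorem 5.8.8]) has a direct proof by division, similar to the one for nearly invariant subspaces [Hi]. Let $\mathcal W\ne0$ be a subspace of $\mathcal V$ invariant under the $A_j$, and put $\mathcal W'=\mathcal W+\mathbb Cf$. An element of $\mathcal W'$ with zero constant term has the form $a-a(0)f$ with $a\in\mathcal W$. Hence
$$p\in\mathcal W',\ p(0)=0\quad\Longrightarrow\quad S_jp\in\mathcal W\ \text{ for all }j. \tag{9}$$

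Let $q$ be a nonzero element of $\mathcal W$ of least degree. By (9), $q(0)\ne0$, so we may take $q(0)=1$. Every nonzero $p\in\mathcal W'$ has degree at least $\deg q$, and
$$p=p(0)q+\sum_jS_j\big(p-p(0)q\big)\,x_j .$$
By (9) and induction on the degree, $\mathcal W'\subseteq q\,\mathbb C\langle x\rangle$. So $q$ is a left factor of $f$ of smaller degree, which forces $q=1$.

Now (9) gives $S_jp=S_j(p-p(0))\in\mathcal W$ for every $p\in\mathcal W'$. Hence $\mathcal W=\mathcal V$. By Burnside's theorem, complex matrices with no nontrivial common invariant subspace generate the full matrix algebra, so $L$ is irreducible.

*The shape of the pencil.* By Theorem 1, $K_f=K_{\widehat L}$, so $\widehat L$ is not empty. Hence $\mathcal V$ has an inner product in which all $A_j$ are hermitian. Scale it so that the constant polynomial $e=1$ is a unit vector. Regard $c$ as the vector representing the functional $p\mapsto p(0)$.

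Iterating the identity $p=p(0)f+\sum_j(A_jp)x_j$, starting from $p=e$, gives
$$f^{-1}=\sum_w(c^*A^we)\,w=c^*L^{-1}e .$$
Since $f^{-1}$ and the $A_j$ are hermitian, $c^*A^we=e^*A^wc$ for all words $w$. The $A^w$ span all operators on $\mathcal V$, so $ec^*=ce^*$. Applying this to $e$ gives $c=e$.

Thus $P=I-ee^*$ is the map $p\mapsto p-p(0)$, and $A_jP=S_j$ is nilpotent. So $PA_jP$ is nilpotent and hermitian, hence zero. In an orthonormal basis starting with $e$, the pencil $L$ therefore has the stated form, and
$$f^{-1}=e^*L^{-1}e=(1-\ell-u^*u)^{-1}.$$

*Uniqueness.* Let $M=I-\sum_jB_jx_j$ be hermitian with $K_M=K_L$, and let $\rho(X)$ be the gauge of this set at $X^T$. Wherever it is positive, $\rho(X)$ is the largest eigenvalue of both $V\mapsto\sum_jA_jVX_j$ and $Z\mapsto\sum_jB_jZX_j$.

Take $X,V,R,r$ from the proof of Lemma 2, with $O=\{\rho>0\}$ and $\operatorname{tr}(V^*V)=1$. Since the $A_j$ are hermitian, (4) holds with $W=V$. Choose $Z$ with $\sum_jB_jZX_j=rZ$ and $\operatorname{tr}(Z^*Z)=1$. The Rayleigh quotient gives
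$$\rho(X+tY)\ge r+t\sum_j\operatorname{tr}(Z^*B_jZY_j).$$
Comparing this with (4) for $Y$ and $-Y$ gives $Z^*B_jZ=V^*A_jV$ for all $j$. Multiplying by $X_j$ and summing gives $Z^*Z=V^*V$.

So $ZR$ is an isometry, and $(ZR)^*B_j(ZR)=A_j$. Hence $M$ is at least as large as $L$, and it is unitarily equivalent to $L$ if the sizes agree. ∎

## 5. Why the closures need care

Here $y$ and $z$ are non-hermitian variables, as in [HKMV]. These two examples show that the only implications among the literal statements (i)–(iv) are those following from the chain in Theorem 1(B).

**Example 1: (iii) does not imply (iv).** Let $f=1-z$. Then $f^{-1}=1+(1-z)^{-1}z$, so $L=\check L=1-z$ and $\widehat L$ is empty. The invertible complex matrices form a connected dense set. So $K_f$ is the whole space at every level, and it equals $K_{\widehat L}$. But $\check L$ vanishes at $z=1$.

**Example 2: (i) does not imply (ii).** Let
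$$f=(1-y-y^*)^2+(zz^*-z^*z)^2 .$$
At level one, $K_f(1)=\{\operatorname{Re}y\le\frac12\}$. For $n\ge2$ put
$$\mathcal S=\{Y:\det(I-Y-Y^*)\neq0\},\qquad\mathcal T=\{Z:\det(ZZ^*-Z^*Z)\neq0\}.$$
The set $\mathcal T$ is nonempty: the matrix with superdiagonal $\sqrt1,\dots,\sqrt{n-1}$ and zeros elsewhere has $ZZ^*-Z^*Z=\operatorname{diag}(1,\dots,1,1-n)$.

The set $(\mathcal S\times M_n)\cup(M_n\times\mathcal T)$ is therefore connected and dense. It contains $0$, and $f$ is positive definite on it. So $K_f(n)$ is the whole space for $n\ge2$. Every $K_f(n)$ is convex, but $K_f$ is not closed under taking direct summands, so it is not a free spectrahedron.

This quartic is also an atom. Give $y,y^*$ weight $2$ and $z,z^*$ weight $1$. A factorization of $f$ would factor its top part $(y+y^*)^2+(zz^*-z^*z)^2$ into two nonconstant weighted-homogeneous polynomials, and no cancellation can occur in such a product. The word $yy$ forces both factors to have weight $2$ and to contain $y$. The word $zz^*zz^*$ then forces both to contain $zz^*$. So $yzz^*$ would occur in the top part, which it does not.
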